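# STRINGY E-FUNCTIONS AND $\mathbb C^*$-ACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Batyrev's theorem that the stringy $E$-function of a variety with log-terminal singularities is independent of the resolution. Two resolutions are realized as the source and the sink of a $\mathbb C^*$-action, and the Białynicki-Birula decomposition is applied to the fixed loci of roots of unity. All sums in the proof are finite. It uses no arcs or jets, no $p$-adic methods and no factorization of birational maps.

## 1. Introduction

The definition of stringy Hodge numbers rests on the following theorem of Batyrev [Ba1, Theorem 3.4]:

*Let $X$ be a complex variety with log-terminal singularities and $\rho:Y\to X$ a resolution. Write $K_Y=\rho^*K_X+\sum_{j\in I}a_jD_j$, and suppose that the $D_j$ with $a_j\neq0$ have simple normal crossings. Then*
$$\sum_{J\subset I}E(D_J^\circ;u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1}$$
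*depends only on $X$.*

Our purpose is to deduce it from the two ways of cutting a smooth variety with a $\mathbb C^*$-action into affine bundles. Two examples show the idea and the obstacle. We write $q=uv$.

**Example 1.1.** Let $\mathbb C^*$ act on a smooth projective variety $W$ whose source and sink are divisors $Y_1$ and $Y_2$. Sorting the points of $W$ by their limits at $0$, and then by their limits at $\infty$, gives two expressions for $E(W)$. Their equality reads
$$(q-1)\bigl(E(Y_1)-E(Y_2)\bigr)=\sum_F\bigl(q^{n_-(F)}-q^{n_+(F)}\bigr)E(F).$$
Here $F$ runs over the other fixed components, and $n_\pm(F)$ count the positive and negative tangent weights. Suppose that the weights at each $F$ add up to zero, a condition of Calabi–Yau type. If all nonzero weights are $\pm1$, then every term vanishes and $E(Y_1)=E(Y_2)$.

**Example 1.2.** A fixed point with weights $(2,-1,-1)$ satisfies the same condition but contributes $q^2-q$. However, it lies on a curve fixed pointwise by $-1\in\mathbb C^*$, and this curve contains a second $\mathbb C^*$-fixed point. If the weights there are $(-2,1,1)$, the two contributions cancel. If they are $(-2,3,-1)$, one has to continue along a curve fixed by the cube roots of unity.

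We organize all these cancellations, with discrepancies included, into a single function on the unit circle. The Białynicki-Birula decomposition shows that this function has no jumps (4.2). Following it once around the circle gives the theorem (4.3).

Three methods of proof have been available so far.

- The proof in [Ba1] uses Kontsevich's motivic integration. It needs a measure on arc spaces, a completed ring of values, and the change of variables formula, which rests on the analysis of jet fibres in [DL, Lemma 3.4]. The recent treatment in [Z, §5.4] also uses arcs.
- Ito's proof [It] uses $p$-adic integration and $p$-adic Hodge theory.
- One can check invariance under one blow-up and invoke the weak factorization theorem [AKMW], as in [BL, V]. The difficulty then lies in that theorem. Its proof starts with a birational cobordism, forms the intermediate quotients, and has to repair their singularities by toroidal methods.

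From the third method we keep only the initial cobordism, which is due to Włodarczyk [W, Lemma 5 and Proposition 2]. We construct it in the form we need, and we take no quotients. The general results that we quote are listed in Section 2. One of them is equivariant resolution of singularities, which the proof of weak factorization also uses; the other two methods need only ordinary resolution.

Several ingredients have a history. The identity in 1.1 is classical [BB, F]. Ages weighted by log discrepancies occur in Batyrev's orbifold $E$-function [Ba2]. Cancellation along fixed loci of roots of unity is the mechanism of the rigidity theorem for elliptic genera [BT]. It has been related to blow-ups by Waelder [Wa], and Liu [L] treats elliptic genera under wall-crossings with weights $\pm1$. Ages are compared around a circle in the combinatorial model of Chiodo and Ruan [CR], which extends one of Boissière, Mann and Perroni. Similar indices depending on a real parameter appear in Floer theory [RŽ]. What we believe to be new is the derivation of Batyrev's theorem from 4.2 and 4.3.

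Section 3 states the theorem precisely. Section 4 contains the main argument, and Section 5 illustrates it. The Appendix constructs the cobordism and concludes the proof.

## 2. Basic notation and quoted results

Varieties are reduced, separated and of finite type over $\mathbb C$. They need not be quasi-projective. A **resolution** is a proper birational morphism from a smooth irreducible variety. A $\mathbb Q$-divisor is **snc** if its components with nonzero coefficient are smooth and cross normally.

The Hodge–Deligne polynomial $E(V)=E(V;u,v)$ is additive over locally closed decompositions. Passing to a Zariski locally trivial $\mathbb C^n$-bundle multiplies it by $(uv)^n$. The identities to be proved are between rational functions of $u$, $v$ and a root of $uv$. We may therefore fix real numbers $u,v>1$ and put $q=uv$. For a constructible function $f:V\to\mathbb R$ we write
$$\int_Vf:=\sum_{c\in\mathbb R}c\,E\bigl(f^{-1}(c)\bigr).$$
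This finite sum is linear in $f$ and additive in $V$.

Put $\mathbb T=\mathbb C^*$. If $\mathbb T$ acts on a smooth variety $V$, then the fixed locus $V^\zeta$ of any $\zeta\in\mathbb T$ is smooth, with tangent spaces $(T_xV)^\zeta$ [Iv]. For $x\in V^{\mathbb T}$, let $n_+(x)$ and $n_-(x)$ be the numbers of positive and negative weights of $T_xV$.

**Theorem 2.1** (Białynicki-Birula). *Let $\mathbb T$ act on a smooth variety $V$ which has a proper $\mathbb T$-invariant morphism to some variety. Then*
$$E(V)=\int_{V^{\mathbb T}}q^{n_+}=\int_{V^{\mathbb T}}q^{n_-}.$$

Indeed, by properness every orbit has limits at $0$ and at $\infty$. The points whose limit at $0$ (resp. $\infty$) lies in a given component $F$ of $V^{\mathbb T}$ form a locally closed subvariety. It is a Zariski locally trivial bundle over $F$ with fibre $\mathbb C^{n_+}$ (resp. $\mathbb C^{n_-}$). See [BB, Theorem 4.1] with [S, Corollary 2], or [JS, Theorem 1.5].

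**Theorem 2.2** (equivariant completion and resolution). *Let $\mathbb T$ act on an irreducible variety $V$.*

(i) *If $V$ is normal, it is a $\mathbb T$-stable open subset of a complete $\mathbb T$-variety* [S, Theorem 3].

(ii) *$V$ has an equivariant resolution which is an isomorphism over the smooth locus* [T, §1.1].

(iii) *If $V$ is smooth and $H$ is a $\mathbb T$-stable reduced divisor, there is an equivariant resolution on which the preimage of $H$ is an snc divisor, and which is an isomorphism except over the points of $H$ where $H$ is not snc* [T, §1.1]; *see also* [BM].

For a nonzero rational $r$-canonical form $\Omega$ on a smooth irreducible variety $V$, put $(\Omega)_V=\frac1r\operatorname{div}_V\Omega$. The following is the usual discrepancy estimate for normal crossing pairs [KM, Corollary 2.31(3)].

**Proposition 2.3.** *Let $V$ and $V'$ be smooth irreducible varieties, proper over a variety $X$ and birational to each other over $X$. Suppose that $(\Omega)_V$ is snc with coefficients $\geq-1$, and that its components with coefficient $-1$ are pairwise disjoint. Then every prime divisor of $V'$, other than the birational transforms of these components, has coefficient $>-1$ in $(\Omega)_{V'}$.*

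**Definition 2.4.** Let $X$ be normal and irreducible, with $K_X$ $\mathbb Q$-Cartier. The **discrepancy divisor** of a resolution $\rho:Y\to X$ is $\Delta=K_Y-\rho^*K_X$. Over an open set where $\omega$ generates $\mathcal O_X(rK_X)$, it equals $(\omega)_Y$. The variety $X$ is **log-terminal** if, for some resolution, $\Delta$ is snc with coefficients $>-1$. By 2.3, applied locally on $X$, the coefficients are then $>-1$ for every resolution.

## 3. Stringy $E$-functions

**Definition 3.1.** Let $\Delta=\sum_{j\in I}a_jD_j$ be a $\mathbb Q$-divisor on a smooth variety $Y$, with distinct prime divisors $D_j$ and all $a_j>-1$. Put
$$\varphi_\Delta(y):=\prod_{j:\;y\in D_j}\frac{q-1}{q^{a_j+1}-1},\qquad E_{\rm st}(Y,\Delta):=\int_Y\varphi_\Delta .$$

The function $\varphi_\Delta$ is constant on each stratum $D_J^\circ=\{y:\ y\in D_j\Leftrightarrow j\in J\}$, so $E_{\rm st}(Y,\Delta)$ is the sum displayed in the Introduction. A component with $a_j=0$ contributes the factor $1$, whatever its position. Hence the next statement contains both assertions of [Ba1, Theorem 3.4].

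**Theorem 3.2.** *Let $X$ be log-terminal, and let $\rho_k:Y_k\to X$ $(k=1,2)$ be resolutions whose discrepancy divisors $\Delta_k$ are snc. Then*
$$E_{\rm st}(Y_1,\Delta_1)=E_{\rm st}(Y_2,\Delta_2).$$

The proof is completed in the Appendix. The common value is the **stringy $E$-function** $E_{\rm st}(X)$. Taking the identity as a resolution gives:

**Corollary 3.3.** *For smooth $X$ one has $E_{\rm st}(X)=E(X)$.*

## 4. Stringy $E$-functions of varieties with a $\mathbb C^*$-action

In this section $W$ is a smooth $n$-dimensional $\mathbb T$-variety with a proper invariant morphism to some variety. We fix an snc $\mathbb Q$-divisor $B=\sum_{j\in I}b_jB_j$ with $\mathbb T$-stable components and nonzero coefficients $b_j>-1$.

**Definition 4.1.** Let $s\in\mathbb R$ and $\zeta=e^{2\pi\sqrt{-1}s}$. If $\zeta$ acts on a vector space $M$ with eigenvalues $e^{2\pi\sqrt{-1}\lambda_i}$, where $0\le\lambda_i<1$, put $\operatorname{age}M=\sum\lambda_i$. For $x\in W^\zeta$ define
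$$\alpha_s(x):=\operatorname{age}T_xW+\sum_{j\in I}b_j\operatorname{age}\mathcal O(B_j)|_x .$$

The restriction of an equivariant vector bundle to $W^\zeta$ splits into eigenbundles. So $\alpha_s$ is locally constant on $W^\zeta$. The fibre $\mathcal O(B_j)|_x$ is the normal line to $B_j$ if $x\in B_j$, and $\zeta$ acts trivially on it otherwise.

Now let $x\in W^{\mathbb T}$. The conormal lines of the $B_j$ through $x$ are independent and $\mathbb T$-stable. Hence $T_xW$ has a basis of eigenvectors $e_1,\dots,e_n$, of weights $w_1,\dots,w_n\in\mathbb Z$, in which these $B_j$ are tangent to distinct coordinate hyperplanes. This identifies $I(x)=\{j:x\in B_j\}$ with a subset of $\{1,\dots,n\}$, with $e_j$ transversal to $B_j$. Put $A_i=b_i+1$ for $i\in I(x)$ and $A_i=1$ otherwise. With $\{\cdot\}$ denoting the fractional part, we have
$$\alpha_s(x)=\sum_{i=1}^nA_i\{sw_i\}.\tag{1}$$

Consider the function
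$$G(s):=\int_{W^{\mathbb T}}\varphi_B\,q^{\alpha_s}=\sum_Fq^{\alpha_s(F)}\int_F\varphi_B ,$$
where $F$ runs over the connected components of $W^{\mathbb T}$.

**Theorem 4.2.** *For every $s\in\mathbb R$ the one-sided limits of $G$ at $s$ agree. More precisely, with $\zeta=e^{2\pi\sqrt{-1}s}$,*
$$G(s-0)=\int_{W^\zeta}\varphi_B\,q^{\alpha_s}=G(s+0).$$

*Proof.* For $x\in W^{\mathbb T}$ put $P(x)=\{i:\ w_i>0,\ sw_i\in\mathbb Z\}$. By (1),
$$\alpha_{s-0}(x)=\alpha_s(x)+\sum_{i\in P(x)}A_i .$$
Since $\alpha_s$ is constant on each connected component $Z$ of $W^\zeta$, the first equality will follow from
$$\int_Z\varphi_B=\int_{x\in Z^{\mathbb T}}\varphi_B(x)\prod_{i\in P(x)}q^{A_i}.\tag{2}$$

Put $c(A)=\dfrac{q-1}{q^A-1}-1$. Then
$$c(1)=0,\qquad q+c(A)=q^A\bigl(1+c(A)\bigr).\tag{3}$$
For $J\subset I$ let $c_J=\prod_{j\in J}c(b_j+1)$ and $B_J=\bigcap_{j\in J}B_j$, with $B_\emptyset=W$. Expanding the product in 3.1 gives $\varphi_B=\sum_Jc_J\mathbf 1_{B_J}$.

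The set $Z\cap B_J$ is a union of connected components of $(B_J)^\zeta$. So it is smooth, $\mathbb T$-stable and closed in $W$. Its tangent space at a $\mathbb T$-fixed point $x$ is spanned by the $e_i$ with $sw_i\in\mathbb Z$ and $i\notin J$. This space has $|P(x)\setminus J|$ positive weights, so 2.1 gives
$$\int_Z\varphi_B=\sum_Jc_J\,E(Z\cap B_J)=\int_{x\in Z^{\mathbb T}}\ \sum_{J\subset I(x)}c_J\,q^{|P(x)\setminus J|}.$$
By (3), the last integrand equals
$$\prod_{i\in P(x)}\bigl(q+c(A_i)\bigr)\prod_{i\notin P(x)}\bigl(1+c(A_i)\bigr)=\varphi_B(x)\prod_{i\in P(x)}q^{A_i}.$$
This proves (2). For $G(s+0)$, replace $w_i>0$ by $w_i<0$ in the definition of $P(x)$ and use the second formula of 2.1. $\square$

**Corollary 4.3.** *Let $Y_1$ and $Y_2$ be connected components of $W^{\mathbb T}$. Assume that:*

(i) *$Y_1$ and $Y_2$ are divisors, different from all $B_j$, with normal weights $+1$ and $-1$ respectively;*

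(ii) *$\sum_iA_iw_i=0$ at every fixed point outside $Y_1\cup Y_2$.*

*Then $\int_{Y_1}\varphi_B=\int_{Y_2}\varphi_B$.*

*Proof.* Put $E_k=\int_{Y_k}\varphi_B$. By (1) and (i),
$$G(s)=q^sE_1+q^{1-s}E_2+C(s)\qquad(0<s<1),$$
where $C(s)$ is the contribution of the other components. On these, (ii) gives $\alpha_s=-\sum_iA_i\lfloor sw_i\rfloor$. So $C$ is a step function with finitely many steps. By 4.2 its one-sided limits agree at every point of $(0,1)$, whence $C(0+0)=C(1-0)$.

At $s=0$ and $s=1$, Theorem 4.2 gives $G(0+0)=\int_W\varphi_B=G(1-0)$. Therefore
$$E_1+qE_2=qE_1+E_2 .$$
Since $q\ne1$, we get $E_1=E_2$. $\square$

## 5. A further example

**Example 5.1.** Let $\mathbb T$ act on the second factor of $\mathbb C\times\mathbb P^1$. Blow up $(0,0)$, and then the node of the fibre over $0\in\mathbb C$. Let $W$ be the resulting surface and $B$ the second exceptional curve, with coefficient $1$. Besides the two sections $Y_1$ and $Y_2$, there are two fixed points, both on $B$:

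| $(w_1,w_2)$ | $(A_1,A_2)$ | $\alpha_s$ for $0<s<\frac12$ | $\alpha_s$ for $\frac12<s<1$ |
|---|---|---|---|
| $(2,-1)$ | $(1,2)$ | $2$ | $1$ |
| $(-2,1)$ | $(1,2)$ | $1$ | $2$ |

The curve $B$ is fixed by $-1$, and its two ends exchange their ages at $s=\frac12$. Since $\varphi_B=1/(q+1)$ on $B$, we have $C(s)=(q^2+q)/(q+1)=q$ on both intervals.

## 6. Appendix: birational cobordisms

The variety $W$ below is Włodarczyk's cobordism [W]. Over an affine base his gluing is given by a single equation.

**Proposition 6.1.** *In the situation of 3.2, assume that $X$ is affine and that $\mathcal O_X(rK_X)$ is generated by one form $\omega$ for some $r\geq1$. Then there is a pair $(W,B)$ as in Section 4 which has $Y_1$ and $Y_2$ as fixed components, satisfies (i) and (ii) of 4.3, and has $\varphi_B|_{Y_k}=\varphi_{\Delta_k}$.*

*Proof. Gluing.* Choose a nonzero regular function $g$ on $X$ such that $\rho_1$ and $\rho_2$ are isomorphisms over $U=\{g\neq0\}$. Put $L_k=Y_k\times\mathbb C$, with coordinate $z_k$ on the second factor. Glue $L_1$ and $L_2$ along their open subsets $U\times\mathbb C^*$ by the rule
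$$g\,z_1z_2=1 .$$
The graph of the gluing is cut out in $L_1\times L_2$ by this equation and by $\rho_1(y_1)=\rho_2(y_2)$. It is closed, so the result $L$ is separated. Thus $L$ is a smooth variety over $X$. Let $t\in\mathbb T$ act by $z_1\mapsto tz_1$ and $z_2\mapsto t^{-1}z_2$. The fixed locus consists of the zero sections $Y_1$ and $Y_2$, with normal weights $+1$ and $-1$.

Write $\omega=h\,\eta^{\otimes r}$, where $h$ is a rational function and $\eta$ is a rational form of top degree on $X$. Since $\eta\wedge dg=0$, we have
$$\Omega:=h\Bigl(\eta\wedge\frac{dz_1}{z_1}\Bigr)^{\otimes r}=(-1)^r\,h\Bigl(\eta\wedge\frac{dz_2}{z_2}\Bigr)^{\otimes r}.$$
This form is $\mathbb T$-invariant, and
$$(\Omega)_{L_k}=\Delta_k\times\mathbb C-Y_k.\tag{4}$$
In particular, $(\Omega)_L$ is snc.

*Completion.* Take an equivariant completion $\overline L$ by 2.2(i). The closure in $\overline L\times X$ of the graph of $L\to X$ is proper over $X$ and contains $L$ as an open subset. Resolve it by 2.2(ii), and then apply 2.2(iii) to the support of the divisor of $\Omega$. Neither step changes $L$. We obtain a smooth $\mathbb T$-variety $W\supset L$, with a proper invariant morphism to $X$, such that $(\Omega)_W$ is snc.

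Each $Y_k$ is proper over $X$, hence closed in $W$. It is also open in $W^{\mathbb T}$, so it is a fixed component. Put
$$B:=(\Omega)_W+Y_1+Y_2 .$$
By (4), $B|_{L_k}=\Delta_k\times\mathbb C$. This gives 4.3(i) and $\varphi_B|_{Y_k}=\varphi_{\Delta_k}$. The divisor $B$ is snc, and its components are stable because $\mathbb T$ is connected.

*Coefficients.* Let $V=Y_1\times\mathbb P^1\supset L_1$. It is proper over $X$, and
$$(\Omega)_V=\Delta_1\times\mathbb P^1-Y_1\times\{0\}-Y_1\times\{\infty\}.$$
Over $U$ both $V$ and $L$ equal $U\times\mathbb P^1$. So the birational transforms on $W$ of the last two divisors are $Y_1$ and $Y_2$. By 2.3, all coefficients of $B$ are $>-1$.

*Weights.* Outside $Y_1\cup Y_2$, the form $\Omega$ is an invariant nowhere vanishing section of the equivariant line bundle $\mathcal O(rK_W-rB)$. Hence $\mathbb T$ acts trivially on the fibre of this bundle at any fixed point outside $Y_1\cup Y_2$. The weight of that fibre is $-r\sum_iA_iw_i$, which proves 4.3(ii). $\square$

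**Proof of Theorem 3.2.** Choose $r$ with $rK_X$ Cartier, and cover $X$ by finitely many affine open sets on which $\mathcal O_X(rK_X)$ is trivial. Their intersections have the same two properties. By inclusion–exclusion, it is enough to prove the theorem over each of these sets. We may therefore assume the hypotheses of 6.1. Then 4.3 gives
$$E_{\rm st}(Y_1,\Delta_1)=\int_{Y_1}\varphi_B=\int_{Y_2}\varphi_B=E_{\rm st}(Y_2,\Delta_2).\qquad\square$$

We also recover Kontsevich's theorem.

**Corollary 6.2.** *Birational smooth projective varieties $X_1$ and $X_2$ with trivial canonical bundles have equal Hodge numbers.*

*Proof.* Choose a common resolution $Y$ on which the divisor $\Delta$ of the nonzero regular top form, unique up to a scalar, is snc. It is the discrepancy divisor over both $X_1$ and $X_2$. By 3.3, $E(X_1)=E_{\rm st}(Y,\Delta)=E(X_2)$. $\square$

## References

[AKMW] D. Abramovich, K. Karu, K. Matsuki, J. Włodarczyk, *Torification and factorization of birational maps*, J. Amer. Math. Soc. 15 (2002), 531–572.

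[Ba1] V. V. Batyrev, *Stringy Hodge numbers of varieties with Gorenstein canonical singularities*, in: Integrable Systems and Algebraic Geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1–32.

[Ba2] V. V. Batyrev, *Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs*, J. Eur. Math. Soc. 1 (1999), 5–33.

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973), 480–497.

[BL] L. Borisov, A. Libgober, *Elliptic genera of singular varieties*, Duke Math. J. 116 (2003), 319–351.

[BM] E. Bierstone, P. Milman, *Resolution except for minimal singularities I*, Adv. Math. 231 (2012); arXiv:1107.5595.

[BT] R. Bott, C. Taubes, *On the rigidity theorems of Witten*, J. Amer. Math. Soc. 2 (1989), 137–186.

[CR] A. Chiodo, Y. Ruan, *LG/CY correspondence: the state space isomorphism*, arXiv:0908.0908.

[DL] J. Denef, F. Loeser, *Germs of arcs on singular algebraic varieties and motivic integration*, Invent. Math. 135 (1999), 201–232.

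[F] A. Fujiki, *Fixed points of the actions on compact Kähler manifolds*, Publ. RIMS 15 (1979), 797–826.

[It] T. Ito, *Stringy Hodge numbers and $p$-adic Hodge theory*, Compos. Math. 140 (2004), 1499–1517.

[Iv] B. Iversen, *A fixed point formula for action of tori on algebraic varieties*, Invent. Math. 16 (1972), 229–236.

[JS] J. Jelisiejew, Ł. Sienkiewicz, *Białynicki-Birula decomposition for reductive groups*, J. Math. Pures Appl. 131 (2019); arXiv:1805.11558.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[L] H. Liu, *Invariance of elliptic genus under wall-crossing*, arXiv:2405.12587.

[RŽ] A. F. Ritter, F. Živanović, *Filtrations on quantum cohomology from the Floer theory of $\mathbb C^*$-actions*, arXiv:2304.13026.

[S] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974), 1–28.

[T] M. Temkin, *Functorial desingularization over $\mathbf Q$: boundaries and the embedded case*, Israel J. Math. 224 (2018); arXiv:0912.2570.

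[V] W. Veys, *Stringy zeta functions for $\mathbb Q$-Gorenstein varieties*, Duke Math. J. 120 (2003), 469–514.

[W] J. Włodarczyk, *Birational cobordisms and factorization of birational maps*, J. Algebraic Geom. 9 (2000); arXiv:math/9904074.

[Wa] R. Waelder, *Rigidity of differential operators and Chern numbers of singular varieties*, arXiv:0902.4518.

[Z] B. Zhang, *Categorical motivic integration*, arXiv:2612.26371.
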